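\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Rectifiability and $W_2$: a short proof]{A short proof of the necessary condition for rectifiability involving $W_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tolsa's $\alpha_2$ numbers measure how far a measure is from being flat in the Wasserstein distance $W_2$. D\k{a}browski proved that the $\alpha_2$ square function of an $n$-rectifiable measure is finite almost everywhere. We give a short, self-contained proof of this theorem, based on Kantorovich duality, one Calder\'on--Zygmund decomposition, and Plancherel's theorem. It needs neither a localization theorem for $W_2$ nor any result on uniform rectifiability.
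\end{abstract}
\maketitle

\section{Introduction}

Fix integers $1\le n\le d$. A Radon measure $\mu$ on $\R^d$ is called \emph{$n$-rectifiable} when it is carried by a countable union of Lipschitz images of $\R^n$ and satisfies $\mu\ll\Hn$. D\k{a}browski \cite{Dab20} showed that around almost every point such a measure is close to flat in the Wasserstein distance $W_2$, with errors that are square summable over the scales. The purpose of this note is to give a simpler proof.

\subsection{\texorpdfstring{$\alpha_2$}{alpha 2} numbers}
For compactly supported measures $\nu_1,\nu_2$ on $\R^d$ of equal finite mass, put
\[
W_2(\nu_1,\nu_2)^2=\inf_\gamma\int|y-y'|^2\,d\gamma(y,y'),
\]
where $\gamma$ ranges over the transport plans, that is, the measures with marginals $\nu_1$ and $\nu_2$. Fix a radial Lipschitz function $\varphi:\R^d\to[0,1]$ which equals $1$ on $B(0,2)$, vanishes outside $B(0,3)$, and for some $c>0$ satisfies
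\begin{equation}\label{eq:phi}
c^{-1}(3-|y|)^2\le\varphi(y)\le c(3-|y|)^2,\qquad|\nabla\varphi(y)|\le c(3-|y|)
\end{equation}
in $B(0,3)$. For a ball $B=B(x,r)$ with $\mu(B)>0$ let $\varphi_B(y)=\varphi((y-x)/r)$ and
\[
\alpha_{\mu,2}(x,r)=\alpha_{\mu,2}(B)=\frac1{r\,\mu(B)^{1/2}}\inf_L W_2\big(\varphi_B\mu,\ a\varphi_B\Hn|_L\big).
\]
Here $L$ ranges over the $n$-planes meeting $B$, and $a$ is the constant that makes the two masses equal. Tolsa \cite{Tol12} introduced these numbers and characterized uniform rectifiability by a Carleson condition on them. We prove the following theorem.

\begin{theorem}[D\k{a}browski \cite{Dab20}]\label{thm:main}
If $\mu$ is an $n$-rectifiable measure on $\R^d$, then
\begin{equation}\label{eq:main}
\int_0^1\alpha_{\mu,2}(x,r)^2\,\frac{dr}r<\infty\qquad\text{for $\mu$-a.e.\ $x\in\R^d$.}
\end{equation}
\end{theorem}

Conversely, \eqref{eq:main} implies rectifiability \cite{Dab21}.

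The proof in \cite{Dab20}, the only earlier one that we know of, imports three substantial results from \cite{Tol12}: the Carleson estimate for $\alpha_2$ on Lipschitz graphs, a localization theorem for $W_2$, and a bound for $W_2$ by martingale differences. It combines them using $2^n$ shifted dyadic lattices, Whitney decompositions, stopping time trees, and comparisons between several variants of $\alpha_2$. Peyre \cite{Pey18} found a more direct proof of the localization theorem, through an inequality between $W_2$ and a weighted $\dot H^{-1}$ norm.

Our argument uses none of these results or constructions. The only fact about optimal transport that we quote is Kantorovich duality on compact sets. Everything else is proved below or is textbook real analysis.

\subsection{\texorpdfstring{$\beta_2$ and $\alpha$}{beta 2 and alpha} numbers}
Before \cite{Dab20}, Tolsa \cite{Tol15} had proved the analogue of \eqref{eq:main} for the $\alpha$ numbers, which are based on $W_1$, and deduced from it the analogue for
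\[
\beta_{\mu,2}(x,r)^2=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\mu(y).
\]
His scheme, which also uses Whitney cubes and stopping times, was recently adapted to the parabolic setting in \cite{BGHH26}. At points of positive and finite density, $\alpha_2$ dominates both kinds of coefficients. Thus the proof below also yields these two results of Tolsa, and it relies on neither.

\subsection{Reduction to a Graph and Plan of the Paper}
As in \cite{Tol15,Dab20}, we work with one Lipschitz graph at a time. The measure in the next lemma need not be rectifiable.

\begin{lemma}\label{lem:main}
Let $\mu$ be a finite Borel measure on $\R^d$, let $A:\R^n\to\R^{d-n}$ be Lipschitz with compact support, and set $\Phi(x)=(x,A(x))$. Then
\[
\int_0^1\alpha_{\mu,2}(\Phi(x),r)^2\,\frac{dr}r<\infty
\]
for Lebesgue almost every $x\in\R^n$ such that
\begin{equation}\label{eq:density}
\inf_{0<r\le1}r^{-n}\mu(B(\Phi(x),r))>0.
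\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} using Lemma \ref{lem:main}]
For points of $B(0,R)$ the integral in \eqref{eq:main} depends only on $\mu|_{B(0,R+3)}$, so we may take $\mu$ finite. By \cite[Theorem 15.21]{Mat95}, $\mu$ is carried by countably many $n$-dimensional $C^1$ submanifolds, and hence by countably many rotated graphs of compactly supported Lipschitz maps. Since $\varphi$ is radial, it suffices to prove \eqref{eq:main} at $\mu$-a.e.\ point of $\Gamma=\Phi(\R^n)$, with $\Phi$ as in the lemma.

From $\mu\ll\Hn$ we get $\mu|_\Gamma=\Phi_*(\theta\,dx)$ for some $\theta\in L^1(\R^n)$. Moreover,
\[
\mu(B(\Phi(x),r))\ge\int_{|z-x|<r/\Lip(\Phi)}\theta(z)\,dz.
\]
So \eqref{eq:density} holds at each Lebesgue point of $\theta$ with $\theta(x)>0$, that is, for $\theta\,dx$-a.e.\ $x$. Now apply the lemma.
\end{proof}

Section \ref{sec:prelim} collects the tools for Lemma \ref{lem:main}. In Section \ref{sec:alpha} we bound $\alpha_{\mu,2}(B)$ using \emph{any} coupling of $\mu$ with a bounded density on a plane. The bound is the cost of the coupling plus a Littlewood--Paley term for the density. No lower bound on the density is required, and so regions of low density need no treatment. In Section \ref{sec:approx} we construct one coupling and, at each scale, discard the mass that it moves too far. The resulting densities decrease as the scale shrinks, and for this reason their Littlewood--Paley terms are bounded by a telescoping sum. Section \ref{sec:end} chooses the planes and adds up the errors.

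Several ideas come from earlier work. Handling the cutoff by a negative Sobolev norm and a weighted Poincar\'e inequality is Peyre's idea \cite{Pey18}. Applying a Poincar\'e inequality to a Kantorovich potential is a familiar device; see for example \cite[Appendix B]{MBNW21}. The Calder\'on--Zygmund decomposition and the Fubini argument for the term $E_1$ in Section \ref{sec:end} follow \cite{Tol15}. Projecting onto the graph only the mass that is close to it at the given scale is taken from \cite{Dab20}. Lemma \ref{lem:dorronsoro} is the $L^2$ case of Dorronsoro's theorem \cite{Dor85}, with its well-known Fourier proof. The simplification comes from Lemmas \ref{lem:transport} and \ref{lem:energy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Constants implicit in $\lesssim$ and $\approx$ may depend on $n,d,\varphi$, and on any parameters shown as subscripts. Balls are open, and $B^n(x,r)$ denotes a ball in $\R^n$. For a ball or cube $Q$, $3Q$ is its concentric dilate. We write $|E|$ for Lebesgue measure in $\R^n$, and integrals with no measure indicated are taken with respect to it. The total mass of $\mu$ is $\|\mu\|$, and $S_*\mu$ is its image under a map $S$. From now on $x,z$ are points of $\R^n$ and $y$ is a point of $\R^d$.

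\subsection{The cutoff function}
By \eqref{eq:phi}, the continuous function $\sqrt\varphi$ has bounded gradient in $B(0,3)$. It vanishes elsewhere, so it is Lipschitz on $\R^d$. Since $|s^2-t^2|\le2t|s-t|+|s-t|^2$ for $s,t\ge0$, we get
\begin{equation}\label{eq:sqrt}
|\varphi(y)-\varphi(p)|\lesssim\sqrt{\varphi(p)}\,|y-p|+|y-p|^2,\qquad y,p\in\R^d.
\end{equation}
Also, $|(1-t)p+tq|\le\max(|p|,|q|)$ for $t\in[0,1]$, so \eqref{eq:phi} gives
\begin{equation}\label{eq:segment}
\varphi(p)\varphi(q)\le\min(\varphi(p),\varphi(q))\lesssim\varphi((1-t)p+tq),\qquad p,q\in\R^d.
\end{equation}

\subsection{Kantorovich duality}
We use the following special case of \cite[Theorem 5.10]{Vil08}.

\begin{theorem}\label{thm:duality}
Let $\nu_1,\nu_2$ be measures of equal finite positive mass on compact metric spaces $Y,Z$, and let $\kappa:Y\times Z\to[0,\infty)$ be continuous. There exist a transport plan $\gamma$ between $\nu_1$ and $\nu_2$ minimizing $\int\kappa\,d\gamma$, and a function $f\in C(Y)$, such that
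\[
g(z)=\max_{y\in Y}\big(f(y)-\kappa(y,z)\big)
\]
satisfies $f(y)-g(z)=\kappa(y,z)$ for $\gamma$-a.e.\ $(y,z)$.
\end{theorem}

\subsection{The resolvent}
For $r>0$ let $J_r=(1-r^2\Delta)^{-1}$ be the Fourier multiplier on $\R^n$ with symbol $(1+r^2|\xi|^2)^{-1}$. This symbol equals $\int_0^\infty e^{-s}e^{-sr^2|\xi|^2}\,ds$, an average of Gaussians, so $J_r$ is convolution with an even probability density. If $h\in L^2$, then $v=J_rh$ belongs to the Sobolev space $H^2$, and $h=v-r^2\Delta v$.

\section{An Estimate of \texorpdfstring{$\alpha_2$}{alpha 2} by Duality}\label{sec:alpha}

We start with a weighted Poincar\'e inequality. Its proof is the usual one for convex domains.

\begin{lemma}\label{lem:poincare}
Let $S:\R^n\to\R^d$ be linear with $|z|\le|Sz|\le K|z|$, and let $w=\varphi\circ S$. If $g$ is locally Lipschitz on $\R^n$ and $\int gw=0$, then
\[
\int g^2w\lesssim_K\int|\nabla g|^2w.
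\]
\end{lemma}

\begin{proof}
The weight $w$ vanishes outside $U=B^n(0,3)$, and $\int w\gtrsim_K1$. Integrating $\nabla g$ along segments and using \eqref{eq:segment}, we find
\begin{align*}
2\Big(\int w\Big)\Big(\int g^2w\Big)&=\int_U\int_U|g(z)-g(z')|^2w(z)w(z')\,dz\,dz'\\
&\lesssim\int_0^1\int_U\int_U\big(|\nabla g|^2w\big)\big((1-t)z+tz'\big)\,dz\,dz'\,dt.
\end{align*}
Integrate first in $z$ if $t\le1/2$, and first in $z'$ otherwise. This bounds the last expression by $2^n|U|\int|\nabla g|^2w$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $K\ge3$, $M\ge1$, and let $S:\R^n\to\R^d$ be affine with $|z-z'|\le|Sz-Sz'|\le K|z-z'|$. Put $B=B(Sx,r)$ and $D=B^n(x,Kr)$, and let $\mu$ be a Radon measure with $\mu(B)\ge r^n/M$. Suppose that $\pi$ is a finite measure on $\R^d\times\R^n$ such that
\begin{itemize}
\item[(a)] the second marginal of $\pi$ has a density $h\le M$;
\item[(b)] $\pi(E\times D)=\mu(E)$ for every Borel set $E\subset3B$.
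\end{itemize}
Then
\[
\alpha_{\mu,2}(B)^2\lesssim_{K,M}\frac1{r^{n+2}}\int_{\R^d\times D}|y-Sz|^2\,d\pi(y,z)+\frac1{r^{n-2}}\int_D|\nabla J_rh|^2.
\]
\end{lemma}

\begin{proof}
All constants in this proof may depend on $K$ and $M$. After translating, dilating both spaces by $1/r$, and multiplying the measures by $r^{-n}$, we may assume that $x=0$, $Sx=0$ and $r=1$. Set $L=S(\R^n)$, $w=\varphi\circ S$, $v=J_1h$, and
\[
W=W_2(\varphi\mu,a\varphi\Hn|_L),\qquad T=\int_{\R^d\times D}|y-Sz|^2\,d\pi.
\]
Since $\alpha_{\mu,2}(B)^2\le MW^2$ and $W<\infty$, it is enough to show that
\begin{equation}\label{eq:goal}
W^2\lesssim T+WT^{1/2}+W\|\nabla v\|_{L^2(D)}.
\end{equation}

\emph{Step 1: the potential.} Note that $w$ vanishes outside $D$, and that
\[
a\varphi\Hn|_L=S_*(bw\,dz),\qquad\text{where}\quad b=\frac{\int\varphi\,d\mu}{\int w}\gtrsim1.
\]
Apply Theorem \ref{thm:duality} to $\varphi\mu$ on $\overline{3B}$ and $bw\,dz$ on $\overline D$, with $\kappa(y,z)=|y-Sz|^2$. We obtain $\gamma,f,g$ such that $\int\kappa\,d\gamma=W^2$ and
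\begin{equation}\label{eq:dual}
f(y)\le g(z)+|y-Sz|^2\quad\text{on }\overline{3B}\times\overline D,\quad\text{with equality $\gamma$-a.e.}
\end{equation}
The formula for $g$ defines a locally Lipschitz function on $\R^n$, with Lipschitz constant $\lesssim1$ on $D$. Subtract the same constant from $f$ and $g$ so that $\int gw=0$. Then $g$ has a zero in $D$, and so $|g|\lesssim1$ on $D$.

The second marginal of $\gamma$ is absolutely continuous. Hence for $\gamma$-a.e.\ $(y,z)$ we have $z\in D$, $g$ is differentiable at $z$, and by \eqref{eq:dual} the function $z'\mapsto g(z')+|y-Sz'|^2$ has a minimum at $z$. For such pairs $|\nabla g(z)|\le2K|y-Sz|$. Squaring and integrating against $\gamma$ gives $b\int|\nabla g|^2w\le4K^2W^2$. By Lemma \ref{lem:poincare},
\begin{equation}\label{eq:H1}
\int\big(g^2+|\nabla g|^2\big)w\lesssim W^2.
\end{equation}

\emph{Step 2: moving to the plane.} The equality in \eqref{eq:dual} and $\int gw=0$ give $W^2=\int f\varphi\,d\mu$. By (b) and the inequality in \eqref{eq:dual},
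\[
W^2=\int_{3B\times D}\varphi(y)f(y)\,d\pi\le T+\int_{\R^d\times D}\varphi(y)g(z)\,d\pi.
\]
For $z\in D$, \eqref{eq:sqrt} with $p=Sz$ and the bound $|g(z)|\lesssim1$ yield
\[
|\varphi(y)g(z)-w(z)g(z)|\lesssim|g(z)|\sqrt{w(z)}\,|y-Sz|+|y-Sz|^2.
\]
Integrate this against $\pi$. By (a) and \eqref{eq:H1} we have $\int g^2wh\lesssim W^2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:step2}
W^2\lesssim T+WT^{1/2}+\Big|\int wgh\Big|.
\end{equation}

\emph{Step 3: integration by parts.} The function $u=wg$ is Lipschitz, vanishes outside $D$, and has integral zero. By \eqref{eq:sqrt} we have $|\nabla w|\lesssim\sqrt w$, so \eqref{eq:H1} implies $\|u\|_2+\|\nabla u\|_2\lesssim W$. Let $v_D$ be the mean of $v$ on $D$. Using $h=v-\Delta v$ and the ordinary Poincar\'e inequality on $D$, we get
\[
\Big|\int uh\Big|=\Big|\int_Du\,(v-v_D)+\int_D\nabla u\cdot\nabla v\Big|\lesssim W\|\nabla v\|_{L^2(D)}.
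\]
Together with \eqref{eq:step2}, this proves \eqref{eq:goal}.
\end{proof}

\section{Approximating Densities}\label{sec:approx}

For the rest of the paper $\mu$, $A$, $\Phi$ are as in Lemma \ref{lem:main}, and
\[
K=3+3(1+\sqrt n)\Lip(\Phi),\qquad I_k=(2^{-k-1},2^{-k}]\quad(k\ge0).
\]
The next lemma is the Calder\'on--Zygmund decomposition, written as a coupling.

\begin{lemma}\label{lem:CZ}
For each $\lambda>0$ there exist a set $F\subset\R^n$ with $|\R^n\setminus F|\le3^n\|\mu\|/\lambda$, and a measure $\pi$ on $\R^d\times\R^n$, with the following properties. The first marginal of $\pi$ is $\mu$, and the second has a density bounded by $2^n\lambda$. For all $x\in F$, $r>0$, and $\pi$-a.e.\ $(y,z)$,
\begin{equation}\label{eq:near}
|y-\Phi(x)|<3r\quad\Longrightarrow\quad|z-x|<Kr\ \text{ and }\ |y-\Phi(z)|<Kr.
\end{equation}
\end{lemma}

\begin{proof}
Let $P:\R^d\to\R^n$ be the projection onto the first $n$ coordinates, and let $\nu=P_*\mu$. Let $Q_j$ be the maximal half-open dyadic cubes with $\nu(Q_j)>\lambda|Q_j|$, and put
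\[
G=\R^n\setminus\bigcup_jQ_j,\qquad F=\R^n\setminus\bigcup_j3Q_j.
\]
The cubes are disjoint, so $\sum_j|Q_j|\le\|\mu\|/\lambda$, which gives the bound for $|\R^n\setminus F|$. By maximality, $\nu(Q_j)\le2^n\lambda|Q_j|$. The inequality $\nu(E\cap G)\le\lambda|E|$ holds when $E$ is a dyadic cube, hence when $E$ is open, and hence for all Borel $E$. Therefore
\[
\pi=(\mathrm{id},P)_*\big(\mu|_{P^{-1}(G)}\big)+\sum_j\mu|_{P^{-1}(Q_j)}\otimes\frac{\mathbf 1_{Q_j}\,dz}{|Q_j|}
\]
has the required marginals.

For $\pi$-a.e.\ $(y,z)$, either $z=Py$, or $z$ and $Py$ lie in the same cube $Q_j$. In both cases $|z-Py|\le\sqrt n\,|Py-x|$ for $x\in F$. Since $|Py-x|\le|y-\Phi(x)|$, we get
\[
|z-x|\le(1+\sqrt n)|y-\Phi(x)|.
\]
This and $|y-\Phi(z)|\le|y-\Phi(x)|+\Lip(\Phi)|z-x|$ prove \eqref{eq:near}.
\end{proof}

Given $\lambda$ and the measure $\pi$ above, let
\begin{equation}\label{eq:pik}
\pi_k=\pi|_{\{(y,z)\,:\,|y-\Phi(z)|<K2^{-k}\}},\qquad k\ge0,
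\end{equation}
and let $h_k$ be the density of the second marginal of $\pi_k$. Then
\begin{equation}\label{eq:monotone}
2^n\lambda\ge h_0\ge h_1\ge\dots\ge0\quad\text{a.e.},\qquad\int h_0\le\|\mu\|.
\end{equation}
These properties alone imply a square function estimate.

\begin{lemma}\label{lem:energy}
If $h_k\in L^1(\R^n)$ and $M\ge h_0\ge h_1\ge\dots\ge0$, then
\[
\sum_{k\ge0}\int_{I_k}\|\nabla J_rh_k\|_2^2\,r\,dr\le M\int h_0.
\]
\end{lemma}

\begin{proof}
Write $q_k(h)=\langle J_{2^{-k}}h,h\rangle_{L^2}$ and $m_k=\int h_k$. By Plancherel's theorem, $\frac d{dr}\langle J_rh,h\rangle=-2r\|\nabla J_rh\|_2^2$ for $h\in L^2$. Since $J_r$ is symmetric and is an averaging operator,
\[
q_{k+1}(h_k)-q_{k+1}(h_{k+1})=\big\langle J_{2^{-k-1}}(h_k+h_{k+1}),\,h_k-h_{k+1}\big\rangle\le2M(m_k-m_{k+1}).
\]
Consequently,
\begin{align*}
2\int_{I_k}\|\nabla J_rh_k\|_2^2\,r\,dr&=q_{k+1}(h_k)-q_k(h_k)\\
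&\le q_{k+1}(h_{k+1})-q_k(h_k)+2M(m_k-m_{k+1}).
\end{align*}
The sum of the right hand sides over $0\le k<N$ telescopes. It is at most $2Mm_0$, because $q_0(h_0)\ge0$ and $q_N(h_N)\le Mm_N$.
\end{proof}

\section{From Approximating Densities to the Square Function}\label{sec:end}

For $x\in\R^n$ and $r>0$ define the affine map
\[
S_{x,r}z=\big(z,\ A(x)+(J_r\nabla A)(x)(z-x)\big).
\]
It satisfies $S_{x,r}x=\Phi(x)$. The matrix $(J_r\nabla A)(x)$ is an average of $\nabla A$, so its operator norm is at most $\Lip(A)$. Thus $|z-z'|\le|S_{x,r}z-S_{x,r}z'|\le K|z-z'|$.

\begin{lemma}\label{lem:dorronsoro}
We have
\[
\int_0^\infty\int_{\R^n}\int_{B^n(x,Kr)}|\Phi(z)-S_{x,r}z|^2\,dz\,dx\,\frac{dr}{r^{n+3}}\lesssim_K\|\nabla A\|_2^2<\infty.
\]
\end{lemma}

\begin{proof}
Put $z=x+t$ with $|t|<Kr$. The integrand is then the squared norm of $A(x+t)-A(x)-(J_r\nabla A)(x)t$. As a function of $x$, this expression has Fourier transform $m\widehat A$, where
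\[
m(\xi)=e^{it\cdot\xi}-1-\frac{it\cdot\xi}{1+r^2|\xi|^2}=\big(e^{it\cdot\xi}-1-it\cdot\xi\big)+it\cdot\xi\,\frac{r^2|\xi|^2}{1+r^2|\xi|^2}.
\]
The first formula gives $|m|\lesssim_K1$, and the second gives $|m|\lesssim_Kr^2|\xi|^2$. By Plancherel's theorem, the integral in the statement is at most a constant times
\[
\int_{\R^n}|\widehat A(\xi)|^2\int_0^\infty\min(1,r|\xi|)^4\,\frac{dr}{r^3}\,d\xi=\int_{\R^n}|\xi|^2|\widehat A(\xi)|^2\,d\xi\approx\|\nabla A\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Fix $\lambda>0$, and let $F,\pi,\pi_k,h_k$ be as in Section \ref{sec:approx}. For $x\in\R^n$ and $r\in I_k$ put $D=B^n(x,Kr)$ and
\begin{align*}
E_1(x,r)&=r^{-n-2}\int_{\R^d\times D}|y-\Phi(z)|^2\,d\pi_k(y,z),\\
E_2(x,r)&=r^{-n-2}\int_D|\Phi(z)-S_{x,r}z|^2\,dz,\\
E_3(x,r)&=r^{-n+2}\int_D|\nabla J_rh_k|^2.
\end{align*}

Suppose that $x\in F$ satisfies \eqref{eq:density}. Choose $M=M(x)\ge\max(1,2^n\lambda)$ so that $\mu(B(\Phi(x),r))\ge r^n/M$ for all $r\le1$. For $r\in I_k$ we apply Lemma \ref{lem:transport} to $S_{x,r}$ and $\pi_k$. Hypothesis (a) is part of \eqref{eq:monotone}. Hypothesis (b) holds because, by \eqref{eq:near} and \eqref{eq:pik},
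\[
\pi_k(E\times D)=\pi(E\times\R^n)=\mu(E)\qquad\text{for Borel }E\subset B(\Phi(x),3r).
\]
Using $|y-S_{x,r}z|\le|y-\Phi(z)|+|\Phi(z)-S_{x,r}z|$ and $h_k\le M$, we obtain
\begin{equation}\label{eq:pointwise}
\alpha_{\mu,2}(\Phi(x),r)^2\lesssim_{K,M}E_1(x,r)+E_2(x,r)+E_3(x,r),\qquad0<r\le1.
\end{equation}

Each $E_i$ is integrable on $\R^n\times(0,1]$ with respect to $dx\,dr/r$. For $E_2$ this is Lemma \ref{lem:dorronsoro}. For $E_3$, Fubini's theorem, \eqref{eq:monotone} and Lemma \ref{lem:energy} give
\[
\int_0^1\int_{\R^n}E_3\,dx\,\frac{dr}r\approx_K\sum_{k\ge0}\int_{I_k}\|\nabla J_rh_k\|_2^2\,r\,dr\le2^n\lambda\|\mu\|.
\]
For $E_1$, write $\delta=|y-\Phi(z)|$. If $r\in I_k$, then $\delta<2Kr$ holds $\pi_k$-a.e. Hence
\[
\int_0^1\int_{\R^n}E_1\,dx\,\frac{dr}r\lesssim_K\int_{\{\delta>0\}}\delta^2\int_{\delta/(2K)}^\infty\frac{dr}{r^3}\,d\pi\le2K^2\|\mu\|.
\]

It follows that $\int_0^1(E_1+E_2+E_3)(x,r)\,dr/r<\infty$ for a.e.\ $x\in\R^n$. The constant in \eqref{eq:pointwise} does not depend on $r$, so the conclusion of the lemma holds for a.e.\ $x\in F$ satisfying \eqref{eq:density}. The exceptional set therefore has outer measure at most $|\R^n\setminus F|\le3^n\|\mu\|/\lambda$. Letting $\lambda\to\infty$ completes the proof.
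\end{proof}

\end{document}
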